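\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Stable calculus for power functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We evaluate every homogeneous Fourier multiplier, in particular every strictly stable generator, on polynomial multiples of $(1-|x|^2)_+^p$. For symmetric stable generators this gives a degree-preserving polynomial calculus in each ellipsoid, and we prove that no other bounded open set carries such a calculus. For the fractional Laplacian in a ball we also show that the radial eigenvalues interlace and lie between powers of Bessel zeros, and that the $n$-th radial eigenfunction has exactly $n-1$ nodal spheres.
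\end{abstract}

\maketitle

\section{Main results and discussion}\label{sec:i}

Let $d\geq1$ and $\alpha>-d$. Let $m:\R^d\setminus\{0\}\to\C$ be positively homogeneous of degree $\alpha$ and integrable on the unit sphere $S$. For compactly supported $f\in L^1(\R^d)$ we define the distribution $m(D)f$ by
\[
 \widehat{m(D)f}=m\hat f,\qquad \hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx .
\]
The symbol $|\xi|^\alpha$ gives $(-\Delta)^{\alpha/2}$. Other choices give the generators of all strictly stable L\'evy processes, symmetric or not, as well as anisotropic Riesz potentials and operators of higher order. We write $B$ for the open unit ball, $\sigma$ for the uniform probability measure on $S$, and
\[
 u_p(x)=(1-|x|^2)_+^p,\qquad
 \Phi_{a,b}(t)=\sum_{k=0}^\infty\frac{\Gamma(a+\frac k2)}{\Gamma(b-\frac k2)}\,\frac{(2it)^k}{k!},\quad a>0,\ |t|<1 .
\]
The function $\Phi_{a,b}$ is a sum of two Gauss hypergeometric functions, see \eqref{eq:Phi}.

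\begin{thm}\label{thm:formula}
Let $p>-1$, and let $H$ be a homogeneous polynomial of degree $n$. Put $a=\frac{d+n+\alpha}{2}$ and $b=p+1+\frac{n-\alpha}{2}$. Then in $B$ we have
\begin{equation}\label{eq:main}
 m(D)(Hu_p)(x)=\frac{2^\alpha\Gamma(p+1)}{i^n\,\Gamma(\frac d2)}
 \sum_{0\leq j\leq n/2}\frac{(-1)^j}{4^jj!}
 \int_S m(\theta)\,\Delta^jH(\theta)\,\Phi_{a-j,b}(x\cdot\theta)\,\sigma(d\theta).
\end{equation}
\end{thm}

By linearity \eqref{eq:main} covers all polynomials. It also covers all ellipsoids, because the substitution $y=A(x-x_0)$ replaces $m(\xi)$ by $m(A^T\xi)$.

The main theorem of Dyda \cite{Dyda} is the case $m=|\xi|^\alpha$, $0<\alpha<2$, with $H=1$ or $H=x_d$; see also \cite{BIK}. Dyda, Kuznetsov and Kwa\'snicki \cite{DKK1} extended it, for the same symbol and $\alpha>-d$, to harmonic $H$ and to Meijer G-functions in place of $u_p$. Abatangelo, Jarohs and Salda\~na \cite{AJS} treated $(-\Delta)^{\alpha/2}$ in ellipsoids, with explicit formulae for factors $H$ of degree at most two. For symmetric stable generators the case $H=1$, $p=\alpha/2$ is known, see \cite{RO}. Anisotropic Riesz potentials of certain $u_p$ were found in \cite{FMMRSV}. Our proof of \eqref{eq:main} uses Fourier--Bessel integrals, as do \cite{BIK} and \cite{FMMRSV}.

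Let $\cV_n$ be the space of real polynomials of degree at most $n$ which are orthogonal in $L^2(B,u_{\alpha/2}\,dx)$ to all polynomials of degree less than $n$.

\begin{cor}\label{cor:block}
Let $\alpha>0$, and let $m$ be real and even. Then $TP=m(D)(Pu_{\alpha/2})|_B$ maps $\cV_n$ into itself, and
\begin{equation}\label{eq:block}
 \int_B (TP)\,Q\,u_{\alpha/2}\,dx=\frac{2^\alpha\Gamma(1+\frac\alpha2)^2|S|}{d+\alpha+2n}\int_S mPQ\,d\sigma,\qquad P,Q\in\cV_n .
\end{equation}
If $m\geq0$ and $\int_Sm\,d\sigma>0$, then $T$ is a bijection of each $\cV_n$.
\end{cor}

Thus the Dirichlet problem in an ellipsoid with a polynomial right-hand side reduces to finite linear algebra. For $m=|\xi|^\alpha$ we recover the Jacobi polynomial diagonalisation of \cite{DKK1}.

The prospect of such a calculus was one of the motivations of \cite{Dyda}. Our second theorem determines all the sets in which it exists. Let $0<\alpha<2$, and let $\omega$ be a finite symmetric measure on $S$ whose support spans $\R^d$. We consider the symmetric stable generator
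\begin{equation}\label{eq:L}
 Lf(x)=\frac12\int_{\R^d}\big(f(x+y)+f(x-y)-2f(x)\big)\,\Pi(dy),\qquad
 \Pi(dy)=\frac{dr\,\omega(d\theta)}{r^{1+\alpha}},
\end{equation}
where $y=r\theta$. We have $L=-m(D)$ with $m(\xi)=c_\alpha\int_S|\xi\cdot\theta|^\alpha\omega(d\theta)$ and $c_\alpha>0$. The measure $\omega$ may be singular.

\begin{thm}\label{thm:converse}
Let $\Omega\subset\R^d$ be bounded and open. Let $w\not\equiv0$ be a continuous real function on $\R^d$ which vanishes outside $\Omega$. The following are equivalent.
\begin{enumerate}
\item[(i)] For every polynomial $P$, the distribution $L(Pw)$ agrees in $\Omega$ with a polynomial of degree at most $\deg P$.
\item[(ii)] The same holds for $P=1,x_1,\ldots,x_d$.
\item[(iii)] For some invertible matrix $A$, some $x_0\in\R^d$ and $c\neq0$,
\[
 \Omega=\{x:|A(x-x_0)|<1\},\qquad w(x)=c\,\big(1-|A(x-x_0)|^2\big)_+^{\alpha/2}.
\]
\end{enumerate}
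\end{thm}

We do not assume that $\Omega$ is connected, convex or smooth. Continuity of $w$ cannot be omitted, since $u_{\alpha/2-1}$ also satisfies (i), by \eqref{eq:main}. We do not treat the converse for nonsymmetric operators or for $\alpha>2$.

As far as we know, Theorem~\ref{thm:converse} is new even for the fractional Laplacian. The closest results identify coincidence sets of obstacle problems as ellipsoids \cite{EW}, \cite{ERW}, \cite{Kitano}. The idea of touching the unknown set with an ellipsoid is taken from that subject, see \cite{EW}. Here we use the ellipsoid of minimal volume, and we average over its contact points by means of John's theorem.

The other motivation of \cite{Dyda} is the spectrum of $(-\Delta)^{\alpha/2}$ in $B$, for $0<\alpha<2$. It is defined by the form $\cE(u)=(2\pi)^{-d}\int|\xi|^\alpha|\hat u|^2d\xi$ on the functions $u\in H^{\alpha/2}(\R^d)$ that vanish outside $B$. Let $\lambda_{d,1}\leq\lambda_{d,2}\leq\ldots$ be the eigenvalues on radial functions, with eigenfunctions $\phi_{d,n}$. By \cite[Proposition~1]{DKK2}, which extends \cite[Proposition~2]{Dyda}, the whole spectrum consists of the numbers $\lambda_{d+2l,n}$. The eigenfunctions are $V(x)\phi_{d+2l,n}(|x|)$, with $V$ harmonic and homogeneous of degree $l$. We denote by $j_{\mu,n}$ the $n$-th positive zero of the Bessel function $J_\mu$.

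\begin{thm}\label{thm:eig}
Let $0<\alpha<2$ and $d,n\geq1$.
\begin{enumerate}
\item[(a)] We have $\lambda_{d,n}<\lambda_{d+1,n}$ and $\lambda_{d+4,n}<\lambda_{d,n+1}$.
\item[(b)] We have $\lambda_{d,n}<j_{d/2-1,\,n}^{\,\alpha}$. If $d+\alpha>2$, then $\lambda_{d,n}>j_{(d+\alpha)/2-2,\,n}^{\,\alpha}$.
\item[(c)] As a function of $|x|\in[0,1)$, $\phi_{d,n}$ has exactly $n-1$ zeros, all simple.
\end{enumerate}
\end{thm}

Monotonicity in $d$ was left open in \cite{DKK2}. The conjecture discussed in \cite{Dyda} is the inequality $\lambda_{d+2,1}<\lambda_{d,2}$, which was proved in \cite{FFTW} and \cite{BBDG}. Part (a) shows more: for $d\geq2$ the three lowest distinct eigenvalues are $\lambda_{d,1}<\lambda_{d+2,1}<\lambda_{d+4,1}$, and they belong to $l=0,1,2$ only. One cannot replace $d+4$ by $d+6$ in (a). Indeed, by (b) and $j_{\mu,n}=(n+\frac\mu2-\frac14)\pi+o(1)$, we have $\lambda_{d+6,n}>\lambda_{d,n+1}$ for large $n$.

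The upper bound in (b) is known \cite{CS}. The ratio of the two bounds tends to $1$ as $n\to\infty$, as $d\to\infty$, and as $\alpha\to2$. In particular $\lambda_{d,1}\sim(d/2)^\alpha$, whereas the lower bound of \cite[Corollary~3]{Dyda} is of order $d^{\alpha/2}$. Kwa\'snicki and Wszo{\l}a \cite{KW} recently compared the numbers $\lambda_{d+2l,n}$ with classical Dirichlet and Neumann eigenvalues, and showed that they are nondecreasing in $l$. For radial functions, comparison with the Neumann eigenvalues gives the lower bound $j_{d/2,\,n-1}^{\,\alpha}$. This yields $\lambda_{d+2,n}\leq\lambda_{d,n+1}$, but it is smaller than the lower bound in (b).

Part (c) was proved for the interval by Zhang \cite{Zhang}, and Fall and Weth \cite{FW1} showed that $\phi_{d,2}$ changes sign exactly once. They note in \cite{FW2} that precise information on the oscillation of radial eigenfunctions is not available in general.

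Theorem~\ref{thm:formula} and Corollary~\ref{cor:block} are proved in Sections~\ref{sec:dim1} and~\ref{sec:dimd}, and Theorem~\ref{thm:converse} in Section~\ref{sec:converse}. Sections~\ref{sec:radial} and~\ref{sec:bounds} contain the proof of Theorem~\ref{thm:eig} and may be read independently of the others.

\section{One-dimensional integral}\label{sec:dim1}

We separate the even and odd terms of the series for $\Phi_{a,b}$. Since $(2k)!=4^k(\frac12)_kk!$, $(2k+1)!=4^k(\frac32)_kk!$ and $1/\Gamma(b-k)=(-1)^k(1-b)_k/\Gamma(b)$, we obtain
\begin{equation}\label{eq:Phi}
 \Phi_{a,b}(t)=\frac{\Gamma(a)}{\Gamma(b)}\,{}_2F_1\big(a,1-b;\tfrac12;t^2\big)
 +2it\,\frac{\Gamma(a+\frac12)}{\Gamma(b-\frac12)}\,{}_2F_1\big(a+\tfrac12,\tfrac32-b;\tfrac32;t^2\big).
\end{equation}
In particular $\Phi_{a,b}(t)$ is jointly analytic in $b\in\C$ and $|t|<1$.

\begin{lem}\label{lem:WS}
If $a>0$, $b>a+\frac12$ and $-1<t<1$, then
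\[
 \int_0^\infty\rho^{a-b}J_{a+b-1}(\rho)\,e^{it\rho}\,d\rho=2^{a-b}\Phi_{a,b}(t),
\]
and the integral converges absolutely.
\end{lem}

\begin{proof}
The integrand is $O(\rho^{2a-1})$ at zero and $O(\rho^{a-b-1/2})$ at infinity. By conjugation and continuity we may assume that $t>0$. The Weber--Schafheitlin formula \cite[\S13.4]{Watson} states that
\[
 \int_0^\infty\rho^{-\gamma}J_\mu(t\rho)J_\nu(\rho)\,d\rho
 =\frac{t^\mu\,\Gamma(c)}{2^\gamma\Gamma(\mu+1)\Gamma(\nu+1-c)}\,{}_2F_1(c,c-\nu;\mu+1;t^2)
\]
if $\gamma>-1$ and $c=\frac{\mu+\nu-\gamma+1}{2}>0$. We take $\nu=a+b-1$, $\gamma=b-a-\frac12$ and $\mu=\mp\frac12$, so that $c=a$ or $c=a+\frac12$, respectively. Since $e^{iz}=\sqrt{\pi z/2}\,(J_{-1/2}(z)+iJ_{1/2}(z))$, the result is $2^{a-b}$ times \eqref{eq:Phi}.
\end{proof}

\section{Multi-dimensional case}\label{sec:dimd}

Let $\Lambda_\nu(\rho^2)=(2/\rho)^\nu J_\nu(\rho)$. We recall that $\Lambda_\nu'=-\frac14\Lambda_{\nu+1}$ and
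\begin{equation}\label{eq:FTu}
 \hat u_p(\xi)=\pi^{d/2}\Gamma(p+1)\Lambda_{p+d/2}(|\xi|^2).
\end{equation}
For $H$ homogeneous of degree $n$, Hobson's formula \cite{Hobson} reads
\[
 H(\partial)\big[F(|\xi|^2)\big]=\sum_{0\leq j\leq n/2}\frac{2^{n-2j}}{j!}F^{(n-j)}(|\xi|^2)\,\Delta^jH(\xi).
\]
As $\widehat{Hu_p}=i^nH(\partial)\hat u_p$, it follows that
\begin{equation}\label{eq:FTH}
 \widehat{Hu_p}(\xi)=\frac{\pi^{d/2}\Gamma(p+1)}{(2i)^n}\sum_{0\leq j\leq n/2}\frac{(-1)^j}{j!}\Lambda_{p+d/2+n-j}(|\xi|^2)\,\Delta^jH(\xi).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
First let $p$ be so large that $b>a+\frac12$. We multiply \eqref{eq:FTH} by $m$ and invert the Fourier transform in polar coordinates $\xi=\rho\theta$. We have $p+\frac d2+n-j=(a-j)+b-1$, and $\Delta^jH$ is homogeneous of degree $n-2j$. By Lemma~\ref{lem:WS}, the radial integral in the $j$-th term is
\[
 \int_0^\infty\rho^{\alpha+d-1+n-2j}\Lambda_{a-j+b-1}(\rho^2)\,e^{i\rho x\cdot\theta}\,d\rho
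 =2^{\alpha+d-1+n-2j}\,\Phi_{a-j,b}(x\cdot\theta).
\]
All the integrals converge absolutely. Since $(2\pi)^{-d}\pi^{d/2}|S|=2^{1-d}/\Gamma(\frac d2)$, we get \eqref{eq:main}.

Now we test both sides of \eqref{eq:main} against $\varphi\in C_c^\infty(B)$. The left-hand side becomes $\int Hu_p\cdot m(-D)\varphi\,dx$, where $m(-D)\varphi$ is bounded. It is therefore analytic in the half-plane $\re p>-1$. So is the right-hand side, by \eqref{eq:Phi}. Hence the two agree for all $p>-1$.
\end{proof}

For $m=|\xi|^\alpha$, the formulae of \cite{Dyda} follow from \eqref{eq:main} and \eqref{eq:Phi} by using $\int_S(x\cdot\theta)^{2k}d\sigma=|x|^{2k}(\frac12)_k/(\frac d2)_k$ and the $x_d$-derivative of this identity. Table~\ref{table:values} gives three examples for a general even symbol.

\begin{table}[ht]
\caption{Values of $m(D)f$ for even $m$ and $\alpha>0$. Here $c=2^\alpha\Gamma(1+\frac\alpha2)\Gamma(\frac{d+\alpha}2)/\Gamma(\frac d2)$ and $M=\int_Sm(\theta)\,\theta\theta^T\sigma(d\theta)$.}
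\centering
\begin{tabular}{c c}
\hline\hline
$f$ & $m(D)f$ in $B$\\ [0.5ex]
\hline
$u_{\alpha/2}$ & $c\,\tr M$\\
$x_ju_{\alpha/2}$ & $c\,(d+\alpha)(Mx)_j$\\
$u_{1+\alpha/2}$ & $c\,(1+\frac\alpha2)\big(\tr M-(d+\alpha)\,x\cdot Mx\big)$\\
\hline\hline
\end{tabular}
\label{table:values}
\end{table}

\begin{proof}[Proof of Corollary~\ref{cor:block}]
Let $p=\alpha/2$, so that $b=1+\frac n2$ in \eqref{eq:main}. Consider the $k$-th term of $\Phi_{a-j,b}$. If $k-n$ is odd, its contribution to \eqref{eq:main} is zero by parity. If $k-n$ is even and positive, then $1/\Gamma(b-\frac k2)=0$. Thus $T$ maps polynomials to polynomials and does not raise the degree.

By \eqref{eq:FTH}, $|\widehat{Pu_p}(\xi)|\leq C(1+|\xi|)^{-(d+\alpha+1)/2}$ for every polynomial $P$. We test $m(D)(Pu_p)$ against mollifications of $(Qu_p)(x/r)$, $r<1$, and pass to the limit by dominated convergence. This gives
\begin{equation}\label{eq:Planch}
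 \int_B(TP)\,Q\,u_p\,dx=(2\pi)^{-d}\int m\,\widehat{Pu_p}\,\overline{\widehat{Qu_p}}\,d\xi .
\end{equation}
So $T$ is symmetric in $L^2(B,u_p\,dx)$, and therefore it preserves $\cV_n$.

For real $H$ homogeneous of degree $n$ we write $H(\partial)u_{p+n}=Pu_p$. Integration by parts shows that $P\in\cV_n$, and on $S$ we have $P=(-2)^n(p+1)_nH$. The map $H\mapsto P$ is thus injective, and it is onto $\cV_n$ since the dimensions agree. By \eqref{eq:FTu},
\[
 \widehat{Pu_p}(\rho\theta)=i^{-n}\pi^{d/2}\Gamma(p+1)\,P(\theta)\,(2/\rho)^{p+d/2}J_{p+d/2+n}(\rho).
\]
Now \eqref{eq:block} follows from \eqref{eq:Planch} and $\int_0^\infty J_\nu(\rho)^2\rho^{-1}d\rho=1/(2\nu)$. Finally, a nonzero $P\in\cV_n$ is nonzero $\sigma$-almost everywhere, so under the last assumption the form \eqref{eq:block} is positive definite.
\end{proof}

\section{Characterisation of ellipsoids}\label{sec:converse}

In this section $L$ is given by \eqref{eq:L}. We start with a version of the usual viscosity inequality.

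\begin{lem}\label{lem:touch}
Let $f$ be continuous with compact support. Suppose that $Lf=h$ in an open set $U$, in the sense of distributions, with $h$ continuous in $U$. Let $K\geq0$ and $y_0\in\R^d$. If $f(x)-K|x-y_0|^2$ has a global maximum at $x_0\in U$, then for all $r>0$
\[
 h(x_0)\leq K\int_{|y|<r}|y|^2\,\Pi(dy)+\int_{|y|\geq r}\big(f(x_0+y)-f(x_0)\big)\,\Pi(dy).
\]
\end{lem}

\begin{proof}
Fix $\varepsilon>0$, and let $f_\delta$, $h_\delta$ be mollifications of $f$, $h$. Let $x_\delta$ be a maximum point of $f_\delta(x)-K|x-y_0|^2-\varepsilon|x-x_0|^2$. Since $f_\delta\to f$ uniformly, $x_\delta\to x_0$ as $\delta\to0$. We have
\[
 f_\delta(x_\delta+y)+f_\delta(x_\delta-y)-2f_\delta(x_\delta)\leq2(K+\varepsilon)|y|^2,
\]
and $Lf_\delta(x_\delta)=h_\delta(x_\delta)$ for small $\delta$. We use the displayed bound for $|y|<r$ in \eqref{eq:L}, and let $\delta\to0$ and then $\varepsilon\to0$.
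\end{proof}

For $K=0$ and $r\to0$ we see that, at a global maximum $x_0\in U$ of $f$,
\begin{equation}\label{eq:max}
 h(x_0)\leq-\int\big(f(x_0)-f(x_0+y)\big)\,\Pi(dy)\leq0 .
\end{equation}
The last inequality is strict if $f(x_0)>0$. This gives the maximum principle: if $h\geq0$ in $U$ and $f\leq0$ outside $U$, then $f\leq0$ everywhere.

The next lemma compares two functions at a common boundary point. It requires no regularity of $\Omega$.

\begin{lem}\label{lem:contact}
Let $\Omega\subset B$ be open, $z\in\overline\Omega\cap S$, $\ell(x)=1-z\cdot x$ and $u=u_{\alpha/2}$. Let $w$ be continuous, with $0<w\leq u$ in $\Omega$ and $w=0$ outside $\Omega$. Suppose that $L(\ell(u-w))$ agrees in $\Omega$ with an affine function $h$. Then
\[
 h(z)\geq\int\big(\ell(u-w)\big)(z+y)\,\Pi(dy).
\]
\end{lem}

\begin{proof}
By Table~\ref{table:values}, $L(\ell u)$ agrees in $B$ with an affine function $h^u$. Hence $L(\ell w)=h^w:=h^u-h$ in $\Omega$. In $B$ we have $0<\ell(x)\leq|x-z|$ and $1-|x|^2\leq2|x-z|$, so
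\begin{equation}\label{eq:decay}
 0\leq\ell w\leq\ell u\leq2|x-z|^{1+\alpha/2}\quad\text{on }\R^d .
\end{equation}
Let $f$ be $\ell u$ or $\ell w$. If $|x_r-z|\leq2r$ and $r\to0$, then
\begin{equation}\label{eq:far}
 \int_{|y|\geq r}\big(f(x_r+y)-f(x_r)\big)\,\Pi(dy)\longrightarrow\int f(z+y)\,\Pi(dy).
\end{equation}
Indeed, by \eqref{eq:decay} the integrand is bounded by $C\min(1,|y|^{1+\alpha/2})$, which is $\Pi$-integrable because $1+\frac\alpha2>\alpha$.

First let $f=\ell u$ and $x_r=(1-2r)z$. The second derivatives of $f$ are $O(r^{\alpha/2-1})$ in the ball of radius $r$ about $x_r$. So the set $|y|<r$ contributes $O(r^{1-\alpha/2})$ to $Lf(x_r)$, and \eqref{eq:far} gives
\begin{equation}\label{eq:hu}
 h^u(z)=\int(\ell u)(z+y)\,\Pi(dy).
\end{equation}

Next let $f=\ell w$. We take $y_0\in\Omega$ and put $r=|y_0-z|$, $K=8r^{\alpha/2-1}$. By \eqref{eq:decay}, the function $f(x)-K|x-y_0|^2$ is nonpositive for $|x-y_0|\geq r$, while it is positive at $y_0$. It therefore has a positive global maximum at a point $x_r$ with $|x_r-z|\leq2r$. As $f(x_r)>0$, we have $x_r\in\Omega$, and Lemma~\ref{lem:touch} applies. The first term in that lemma is $O(r^{1-\alpha/2})$. Letting $y_0\to z$ and using \eqref{eq:far}, we get
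\[
 h^w(z)\leq\int(\ell w)(z+y)\,\Pi(dy).
\]
We subtract this from \eqref{eq:hu}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
The class of operators \eqref{eq:L} is invariant under invertible affine changes of variables. Hence (iii) implies (i) by Corollary~\ref{cor:block}. Clearly (i) implies (ii).

Assume (ii). After an affine change of variables, $\overline B$ is the ellipsoid of minimal volume containing $\overline\Omega$. In particular $\Omega\subset B$. By John's theorem \cite{John}, there are finitely many points $z_i\in\overline\Omega\cap S$ and numbers $c_i>0$ such that
\begin{equation}\label{eq:John}
 \sum_ic_iz_i=0,\qquad\sum_ic_i\,z_iz_i^T=I .
\end{equation}

Let $u=u_{\alpha/2}$. By Table~\ref{table:values}, $Lu$ is a negative constant in $B$. The constant value of $Lw$ in $\Omega$ is not zero, by the maximum principle applied to $\pm w$. We multiply $w$ by a constant so that $Lw=Lu$ in $\Omega$, and we put $v=u-w$. The maximum principle gives $w\geq0$ and $v\geq0$. Moreover $w>0$ in $\Omega$: at a zero of $w$ in $\Omega$, \eqref{eq:max} applied to $-w$ would give $Lw\geq0$.

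By (ii) and Table~\ref{table:values}, there are a matrix $G$ and a vector $g$ such that
\[
 \big(L(x_1v),\ldots,L(x_dv)\big)=Gx+g\quad\text{in }\Omega .
\]
Differentiating the scaling relation $L[v(t\,\cdot)]=t^\alpha(Lv)(t\,\cdot)$ at $t=1$, we obtain the distributional identity
\[
 \sum_j\partial_jL(x_jv)=d\,Lv+L(x\cdot\nabla v)=(d+\alpha)Lv+x\cdot\nabla Lv .
\]
Since $Lv=0$ in $\Omega$, it follows that $\tr G=0$.

Let $\ell_i(x)=1-z_i\cdot x$. Then $L(\ell_iv)=-z_i\cdot(Gx+g)$ in $\Omega$. By Lemma~\ref{lem:contact} and \eqref{eq:John},
\[
 \sum_ic_i\int(\ell_iv)(z_i+y)\,\Pi(dy)\leq-\sum_ic_i\,z_i\cdot(Gz_i+g)=-\tr G=0 .
\]
Each $\ell_iv$ is continuous and nonnegative. Hence $\ell_1v$ vanishes on all the lines $z_1+\R\theta$ with $\theta\in\supp\omega$. Some such $\theta$ is not orthogonal to $z_1$. The corresponding line meets $B$, where $\ell_1>0$. Thus the set $Z=\{x\in B:v(x)=0\}$ is not empty.

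Let $x\in Z$. Then $w(x)=u(x)>0$, so $x\in\Omega$. By \eqref{eq:max} applied to $-v$, the function $v$ vanishes on $x+\R\theta$ for all $\theta\in\supp\omega$. We choose a basis $\theta_1,\ldots,\theta_d$ of $\R^d$ in $\supp\omega$. Repeating the argument $d$ times, we find that $x+\sum_kt_k\theta_k\in Z$ for all small $t_k$. So $Z$ is open. It is also closed in $B$, whence $Z=B$. Therefore $w=u$ and $\Omega=B$.
\end{proof}

\section{Radial eigenfunctions}\label{sec:radial}

Let $s=\alpha/2\in(0,1)$ and $\nu=\frac d2-1$. Let $\phi$ be a real radial eigenfunction in $B$ with eigenvalue $\lambda=k^\alpha$, $k>0$. We identify radial functions with functions of $r=|x|$.

The function $\phi$ is smooth in $B$. By \cite{RS1}, $\phi\in C^s(\R^d)$ and $\phi(r)/(1-r)^s$ has a finite limit $\phi_0$ as $r\uparrow1$. The Pohozaev identity \cite{RS2} gives $\alpha\lambda\int\phi^2=\Gamma(1+s)^2|S|\phi_0^2$. Hence $\phi_0\neq0$, as observed in \cite{DIS}. We choose the sign of $\phi$ so that $\phi_0>0$.

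The next lemma is modelled on Kwa\'snicki's formula for the half-line \cite{K}, from which we also take the function $\psi$ below. A representation of this kind for the interval is the key step in \cite{Zhang}. Complete Bernstein functions were used in \cite{DFGP} to prove that the first eigenfunction is superharmonic.

\begin{lem}\label{lem:rep}
We have $\int\phi\,dx>0$. Moreover, in $B$,
\[
 \phi=Y-q,\qquad Y(r)=A\,r^{-\nu}J_\nu(kr),
\]
where $A\in\R$, and $q$ is smooth, radial, positive, strictly increasing in $r$, and satisfies $(\Delta+k^2)q>0$.
\end{lem}

\begin{proof}
Let $h=0$ in $\overline B$ and, for $|x|>1$,
\[
 h(x)=-(-\Delta)^s\phi(x)=c_{d,\alpha}\int_B\frac{\phi(y)}{|x-y|^{d+\alpha}}\,dy,\qquad c_{d,\alpha}>0 .
\]
Outside $\overline B$ the function $h$ is smooth. It is $O((|x|-1)^{-s})$ near $S$ and $O(|x|^{-d-\alpha})$ at infinity, so $h\in L^1$. Since $\phi_0>0$ and $\int_B(1-|y|)^s|z-y|^{-d-\alpha}dy=\infty$ for $z\in S$, Fatou's lemma shows that $h(x)\to+\infty$ as $|x|\downarrow1$.

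The distribution $R=(-\Delta)^s\phi-\lambda\phi+h$ is supported in $S$. Let $\eta_\varepsilon$ be a standard mollifier. Since $\phi\in C^s$, we have $\|(-\Delta)^s\phi*\eta_\varepsilon\|_\infty\leq C\varepsilon^{-s}$. As $R*\eta_\varepsilon$ is supported within distance $\varepsilon$ of $S$, we get $\|R*\eta_\varepsilon\|_1\leq C\varepsilon^{1-s}+o(1)\to0$. Thus $R=0$, that is,
\begin{equation}\label{eq:hhat}
 (|\xi|^\alpha-\lambda)\hat\phi(\xi)=-\hat h(\xi).
\end{equation}

Let $\psi(z)=(z-k^2)/(z^s-k^{2s})$. From $z^s=\frac{\sin\pi s}{\pi}\int_0^\infty\frac{z}{z+t}t^{s-1}dt$ we obtain
\[
 \frac1{\psi(z)}=\frac{\sin\pi s}{\pi}\int_0^\infty\frac{t^s\,dt}{(t+k^2)(t+z)} .
\]
This is a Stieltjes function, so $\psi$ is a complete Bernstein function \cite[Theorem~7.3]{SSV}. It is unbounded and $o(z)$ at infinity. Hence
\[
 \psi(z)=k^{2-\alpha}+\int_{(0,\infty)}\frac{z}{z+t}\,\tau(dt)
\]
for a nonzero measure $\tau\geq0$. Let $G_t>0$ be the convolution kernel of $(t-\Delta)^{-1}$, and let $N=\int tG_t\,\tau(dt)$. Then $N$ is a positive, radially decreasing L\'evy density, and $\psi(|\xi|^2)=k^{2-\alpha}+\int(1-\cos\xi\cdot y)N(y)\,dy$. Multiplying \eqref{eq:hhat} by $\psi(|\xi|^2)$, we get $(\Delta+k^2)\phi=\psi(-\Delta)h$. For $x\notin S$ this reads
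\begin{equation}\label{eq:psi}
 (\Delta+k^2)\phi(x)=k^{2-\alpha}h(x)+p.v.\int\big(h(x)-h(y)\big)N(x-y)\,dy .
\end{equation}

Suppose that $h$ takes a negative value. Then it has a negative global minimum at some $x$ with $|x|>1$. At this point the left-hand side of \eqref{eq:psi} is zero and the right-hand side is negative, a contradiction. So $h\geq0$, and \eqref{eq:hhat} at $\xi=0$ gives $\lambda\int\phi=\int h>0$.

In $B$, \eqref{eq:psi} becomes $(\Delta+k^2)\phi=-N*h<0$. We define
\[
 q=\int\frac{t}{t+k^2}\,G_t*h\;\tau(dt)\quad\text{in }B,
\]
so that $0<q\leq k^{-2}N*h$. In $B$ we have $\Delta(G_t*h)=t\,G_t*h$. By Fubini's theorem, in the sense of distributions in $B$,
\[
 \Delta q=\int\frac{t^2}{t+k^2}\,G_t*h\;\tau(dt)>0,\qquad(\Delta+k^2)q=N*h .
\]
Therefore $\phi+q$ is a radial solution of $(\Delta+k^2)Y=0$ in $B$, and so it is a multiple of $r^{-\nu}J_\nu(kr)$. In particular $q$ is smooth. It is strictly increasing because $\Delta q>0$.
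\end{proof}

\begin{lem}\label{lem:zeros}
The zeros of $\phi$ in $[0,1)$ are simple. Their number equals the number of zeros of $J_\nu$ in $(0,k)$.
\end{lem}

\begin{proof}
The function $q=Y-\phi$ extends continuously to $r=1$, and $Y(1)=q(1)>0$. Let $r_1<\ldots<r_M$ be the zeros of $Y$ in $(0,1)$. They are simple, and $M$ is the number of zeros of $J_\nu$ in $(0,k)$. We have $\phi<0$ wherever $Y\leq0$.

Let $I$ be a component of $\{r\in[0,1):Y(r)>0\}$. On $I$ we write $\phi=Y(1-g)$ with $g=q/Y$. Then
\[
 \big(r^{d-1}Y^2g'\big)'=r^{d-1}Y\,(\Delta+k^2)q>0\qquad(r\in I,\ r>0).
\]
So $g'$ has at most one zero in $I$, being negative before it and positive after it. If $0\in I$, then $g'>0$ for $r>0$ in $I$. Also, $g\to+\infty$ at each endpoint of $I$ which is one of the $r_i$.

By Bessel's equation, $Y'^2+k^2Y^2$ is nonincreasing. Hence, at a critical point $r_*\in I$ of $Y$,
\[
 Y(r_*)\geq Y(1)=q(1)>q(r_*),
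\]
that is, $g(r_*)<1$. This includes $r_*=0$ if $0\in I$. There are four cases.
\begin{itemize}
\item If $I=(r_i,r_{i+1})$, then $I$ contains a critical point of $Y$. So $g=1$ at exactly two points of $I$.
\item If $I=[0,r_1)$, then $g$ increases from $g(0)<1$ to $+\infty$. So $g=1$ at exactly one point.
\item If $I=(r_M,1)$, then $g(1)=1$, and $g<1$ near $r=1$ because $\phi_0>0$. So $g=1$ at exactly one point of $I$.
\item If $I=[0,1)$, then $g$ increases to $g(1)=1$. So $g<1$ in $I$.
\end{itemize}
In every case $g'\neq0$ at the points of $I$ where $g=1$, and the number of these points equals the number of the $r_i$ which are endpoints of $I$. Each $r_i$ is an endpoint of exactly one $I$. Thus $\phi$ has $M$ zeros, all simple.
\end{proof}

\section{Bounds for eigenvalues}\label{sec:bounds}

To a real radial function $u$ in the domain of $\cE$ we assign the function $F$ given by $\hat u(\xi)=F(|\xi|)$. This is a bijection onto the space $X_d$ of even entire functions of exponential type at most $1$ which are real on $\R$ and satisfy
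\[
 \int_0^\infty F(\rho)^2(1+\rho^\alpha)\rho^{d-1}d\rho<\infty .
\]
Indeed, every $F\in X_d$ is in $L^2(\R)$, so $|F(z)|\leq Ce^{|\im z|}$. Then $F(\sqrt{\zeta\cdot\zeta})$ is entire on $\C^d$ and bounded by $Ce^{|\im\zeta|}$, and the Paley--Wiener theorem applies. In this description the dimension enters only through the weight $\rho^{d-1}$.

For $k>0$, the quantity $\cE(u)-k^\alpha\|u\|_2^2$ is a fixed positive multiple of
\[
 Q_{d,k}(F)=\int_0^\infty(\rho^\alpha-k^\alpha)F(\rho)^2\rho^{d-1}d\rho .
\]
Let $E_{d,n}\subset X_d$ correspond to the span of $\phi_{d,1},\ldots,\phi_{d,n}$. We use two consequences of the spectral theorem.
\begin{enumerate}
\item[(V1)] If $Q_{d,k}$ is negative definite on a subspace of $X_d$ of dimension $n$, then $\lambda_{d,n}<k^\alpha$.
\item[(V2)] If $k^\alpha=\lambda_{d,n}$, then $Q_{d,k}\leq0$ on $E_{d,n}$. If equality holds for some $F\neq0$, then $F$ corresponds to an eigenfunction.
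\end{enumerate}

We also need a quadrature formula of Grozev and Rahman \cite{GR}. Let $\mu>-1$, and let $G$ be an even entire function of exponential type at most $2$ with $G(\rho)\rho^{2\mu+1}\in L^1(0,\infty)$. Then
\begin{equation}\label{eq:quad}
 \int_0^\infty G(\rho)\rho^{2\mu+1}d\rho=\sum_{i=1}^\infty\frac{2j_{\mu,i}^{2\mu}}{J_\mu'(j_{\mu,i})^2}\,G(j_{\mu,i}).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:eig}]
(a) Let $k^\alpha=\lambda_{d+1,n}$, and let $0\neq F\in E_{d+1,n}\subset X_d$. Since $(\rho^\alpha-k^\alpha)(\rho-k)>0$ for $\rho\neq k$, we have $kQ_{d,k}(F)<Q_{d+1,k}(F)\leq0$. By (V1), $\lambda_{d,n}<\lambda_{d+1,n}$.

Now let $k^\alpha=\lambda_{d,n+1}$. The functions $F\in E_{d,n+1}$ with $F(0)=0$ form a space of dimension at least $n$. None of them corresponds to an eigenfunction, because radial eigenfunctions have nonzero integral by Lemma~\ref{lem:rep}. For such $F\neq0$ we have $F/\rho^2\in X_{d+4}$ and, by (V2),
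\[
 Q_{d+4,k}(F/\rho^2)=Q_{d,k}(F)<0 .
\]
By (V1), $\lambda_{d+4,n}<\lambda_{d,n+1}$.

(b) The function $z^{\alpha/2}$ is strictly concave, so for $\rho\neq k$
\begin{equation}\label{eq:concave}
 \tfrac\alpha2\,\rho^{\alpha-2}(\rho^2-k^2)<\rho^\alpha-k^\alpha<\tfrac\alpha2\,k^{\alpha-2}(\rho^2-k^2).
\end{equation}
Let $k=j_{d/2-1,n}$. On the span of the first $n$ radial Dirichlet eigenfunctions of $-\Delta$ we have $\int_0^\infty(\rho^2-k^2)F^2\rho^{d-1}d\rho\leq0$. By the second inequality in \eqref{eq:concave} and (V1), $\lambda_{d,n}<k^\alpha$.

For the lower bound let $\mu=\frac{d+\alpha}2-2>-1$ and $k^\alpha=\lambda_{d,n}$. We choose $0\neq F\in E_{d,n}$ vanishing at $j_{\mu,1},\ldots,j_{\mu,n-1}$. Since $2\mu+1=d+\alpha-3$, the first inequality in \eqref{eq:concave} and (V2) give
\[
 \frac\alpha2\int_0^\infty(\rho^2-k^2)F(\rho)^2\rho^{2\mu+1}d\rho<Q_{d,k}(F)\leq0 ,
\]
and the integral converges absolutely. We apply \eqref{eq:quad} to $G=(\rho^2-k^2)F^2$. The terms with $i<n$ vanish, so some term with $i\geq n$ is negative. Hence $k>j_{\mu,i}\geq j_{\mu,n}$.

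(c) Let $k^\alpha=\lambda_{d,n}$. By (b), $k<j_{d/2-1,n}$. If $n\geq2$, then by (a), (b) and the monotonicity of $j_{\mu,n-1}$ in $\mu$,
\[
 k>\lambda_{d+4,n-1}^{1/\alpha}>j_{(d+\alpha)/2,\,n-1}>j_{d/2-1,\,n-1}.
\]
Thus $J_{d/2-1}$ has exactly $n-1$ zeros in $(0,k)$, and Lemma~\ref{lem:zeros} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AJS} N.~Abatangelo, S.~Jarohs, A.~Salda\~na, \emph{Fractional Laplacians on ellipsoids}, Math. Eng. 3 (2021); arXiv:2005.09514.

\bibitem{BBDG} J.~Benedikt, V.~Bobkov, R.~N.~Dhara, P.~Girg, \emph{Nonradiality of second eigenfunctions of the fractional Laplacian in a ball}, Proc. Amer. Math. Soc. 150 (2022); arXiv:2102.08298.

\bibitem{BIK} P.~Biler, C.~Imbert, G.~Karch, \emph{Barenblatt profiles for a nonlocal porous medium equation}, C. R. Math. Acad. Sci. Paris 349 (2011), 641--645.

\bibitem{CS} Z.-Q.~Chen, R.~Song, \emph{Two-sided eigenvalue estimates for subordinate processes in domains}, J. Funct. Anal. 226 (2005), 90--113.

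\bibitem{DFGP} N.~De~Nitti, X.~Fern\'andez-Real, F.~Grube, H.~Prasad, \emph{Superharmonicity of the fractional ground state}, arXiv:2608.11686.

\bibitem{DIS} A.~Dieb, I.~Ianni, A.~Salda\~na, \emph{Uniqueness and nondegeneracy for Dirichlet fractional problems in bounded domains via asymptotic methods}, Nonlinear Anal. 236 (2023).

\bibitem{Dyda} B.~Dyda, \emph{Fractional calculus for power functions and eigenvalues of the fractional Laplacian}, Fract. Calc. Appl. Anal. 15 (2012), 536--555. Numbering refers to the arXiv preprint \emph{Fractional calculus for power functions}.

\bibitem{DKK1} B.~Dyda, A.~Kuznetsov, M.~Kwa\'snicki, \emph{Fractional Laplace operator and Meijer G-function}, Constr. Approx. 45 (2017), 427--448.

\bibitem{DKK2} B.~Dyda, A.~Kuznetsov, M.~Kwa\'snicki, \emph{Eigenvalues of the fractional Laplace operator in the unit ball}, J. Lond. Math. Soc. 95 (2017), 500--518; arXiv:1509.08533.

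\bibitem{ERW} S.~Eberle, X.~Ros-Oton, G.~S.~Weiss, \emph{Characterizing compact coincidence sets in the thin obstacle problem and the obstacle problem for the fractional Laplacian}, arXiv:2006.12928.

\bibitem{EW} S.~Eberle, G.~S.~Weiss, \emph{Characterizing compact coincidence sets in the obstacle problem -- a short proof}, arXiv:2005.10490.

\bibitem{FFTW} M.~M.~Fall, P.~A.~Feulefack, R.~Y.~Temgoua, T.~Weth, \emph{Morse index versus radial symmetry for fractional Dirichlet problems}, Adv. Math. 384 (2021).

\bibitem{FW1} M.~M.~Fall, T.~Weth, \emph{Second radial eigenfunctions to a fractional Dirichlet problem and uniqueness for a semilinear equation}, arXiv:2405.02120.

\bibitem{FW2} M.~M.~Fall, T.~Weth, \emph{New integral identities for radial fractional Dirichlet eigenvalue problems and applications}, arXiv:2612.44837.

\bibitem{FMMRSV} R.~L.~Frank, J.~Mateu, M.~G.~Mora, L.~Rondi, L.~Scardia, J.~Verdera, \emph{Explicit minimisers for anisotropic Riesz energies}, arXiv:2504.11644.

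\bibitem{GR} G.~R.~Grozev, Q.~I.~Rahman, \emph{A quadrature formula involving zeros of Bessel functions as nodes}, Math. Comp. 64 (1995), 715--725.

\bibitem{Hobson} E.~W.~Hobson, \emph{The Theory of Spherical and Ellipsoidal Harmonics}, Cambridge University Press, 1931.

\bibitem{John} F.~John, \emph{Extremum problems with inequalities as subsidiary conditions}, in: Studies and Essays Presented to R.~Courant, Interscience, 1948, 187--204.

\bibitem{Kitano} S.~Kitano, \emph{Ellipsoidal positivity sets for fractional obstacle problems with quadratic forcing}, arXiv:2609.00703.

\bibitem{K} M.~Kwa\'snicki, \emph{Spectral analysis of subordinate Brownian motions on the half-line}, Studia Math. 206 (2011), 211--271.

\bibitem{KW} M.~Kwa\'snicki, J.~Wszo{\l}a, \emph{Dirichlet--Neumann bracketing for nonlocal operators}, arXiv:2609.24892.

\bibitem{RO} X.~Ros-Oton, \emph{Nonlocal elliptic equations in bounded domains: a survey}, Publ. Mat. 60 (2016), 3--26.

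\bibitem{RS1} X.~Ros-Oton, J.~Serra, \emph{The Dirichlet problem for the fractional Laplacian: regularity up to the boundary}, J. Math. Pures Appl. 101 (2014), 275--302.

\bibitem{RS2} X.~Ros-Oton, J.~Serra, \emph{The Pohozaev identity for the fractional Laplacian}, Arch. Ration. Mech. Anal. 213 (2014), 587--628.

\bibitem{SSV} R.~L.~Schilling, R.~Song, Z.~Vondra\v{c}ek, \emph{Bernstein Functions}, 2nd ed., De Gruyter, 2012.

\bibitem{Watson} G.~N.~Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press, 1944.

\bibitem{Zhang} C.~Zhang, \emph{Eigenvalues and eigenfunctions of the fractional Laplacian on the interval}, arXiv:2608.23457.

\end{thebibliography}

\end{document}
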